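\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\E}{\operatorname{E}}
\newcommand{\B}{\mathrm{B}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mR}{\mathcal{R}}
\newcommand{\mT}{\mathcal{T}}
\newcommand{\wh}{\widehat}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{A Short Proof of the Minimax Rates for\\ Nonparametric Regression Under Covariate Shift}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
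We give an elementary proof of Zamolodtchikov's minimax rates for H\"older regression under covariate shift, including the rates that are multiplicative in the two sample sizes. We pool the samples and average the labels over a ball chosen by a classical data-driven rule. The upper bound then follows from two Chernoff bounds at a fixed point, Fubini's theorem and H\"older's inequality. It needs no density estimation, no uniform concentration and no partition of the covariate space. In expectation, it holds without logarithmic factors. A two-point argument shows that the quantity behind this bound is the minimax risk, up to constants, for every source-target pair, and the lower bound follows.
\end{abstract}

\begingroup
\renewcommand{\thefootnote}{}
\footnotetext{\textit{keywords:} Covariate Shift, Minimax, Nonparametric Regression, Spread Function, Transfer Function.}
\endgroup

\section{Introduction}

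A regression model is often trained on data that come only in part from the population on which it will be used. Under \textit{covariate shift} \cite{shimodaira}, one has $n$ source observations and $m$ target observations. They share a regression function but have different covariate distributions, and the error is measured under the target. The question is how much the source sample helps.

The transfer exponent of \cite{kpotufe-martinet} and the similarity measure of \cite{pathak} answer this question by comparing the masses of small balls. Both lead to the smaller of a source-only rate and a target-only rate. A bound of this form was obtained for heavy-tailed designs in \cite{zam-hang}. For a power-law source and a uniform target, the two samples together can give a faster rate than either of them alone \cite{sh-zam,zhou-yang}.

Zamolodtchikov \cite{zam} recently described this acceleration for a large class of designs with possibly unbounded support. The main result, \cite[Theorem 4]{zam}, is a high-probability upper bound in terms of a \textit{transfer function}, and \cite[Theorem 6]{zam} is the accompanying lower bound. To our knowledge, the original proofs are the only ones available. The upper bound is proved for a combination of two nearest-neighbour regressors, each tuned by a density estimator. Neighbour distances are bounded from both sides, uniformly in space, by Vapnik-Chervonenkis theory. The noise is bounded uniformly by counting the possible orderings of the neighbours. The error is then integrated over four regions, in each of two regimes.

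We show that all these steps can be dropped. Firstly, the two samples can be treated as one, because a label carries the same information whichever sample it comes from. Secondly, bias and variance can be balanced using the observed number of points in a ball, so no density has to be estimated. Thirdly, the loss is an integral, so it suffices to bound the error at one point at a time. The resulting proof of the upper bound takes about a page (Appendix \ref{app.upper}). The lower bound has a similarly short proof, in which one comparison of two hypotheses replaces the Varshamov-Gilbert bound and Fano's inequality. The bandwidth rule we use is due to earlier work \cite{guerre,gaiffas05}, and Section \ref{sec.related} details what else is borrowed.

\medskip
\noindent\textbf{Paper organisation.} Section \ref{sec.prelim} sets up the model and the estimator. Section \ref{sec.main} contains the results and compares them with the literature. Section \ref{sec.discussion} comments on the estimator and the assumptions. The proofs are in the appendix and use no result of \cite{zam}.

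\medskip
\noindent\textbf{Notations.} $\B(x,h)$ is the closed Euclidean ball in $\RR^d$, and $v_d$ is the volume of $\B(0,1)$. We write $\wedge$ and $\vee$ for minimum and maximum, and $y_+:=y\vee0$. The symbols $\lesssim,\gtrsim,\asymp$ hide positive constants that do not depend on $n,m$. We set $1/0=\infty$, and any factor with exponent zero equals one.

\section{Preliminaries}\label{sec.prelim}

\noindent\textbf{Regression under covariate shift.} Let $\P$ and $\Q$ be Borel probability measures on $\RR^d$, and let $n+m\geq1$. We observe $(X_i,Y_i)$ for $1\leq i\leq n+m$, where
\[
Y_i=f_*(X_i)+\eps_i,\qquad X_1,\dots,X_n\sim\P,\qquad X_{n+1},\dots,X_{n+m}\sim\Q.
\]
All the $X_i$ and $\eps_i$ are independent. The noise is centred and satisfies $\E e^{\lambda\eps_i}\leq e^{\nu^2\lambda^2/2}$ for $|\lambda|\leq1/\alpha$. The function $f_*$ belongs to the class $\mH(L,\beta)$ of functions with
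\[
\|f\|_\infty+\sup_{x\neq y}\frac{|f(x)-f(y)|}{\|x-y\|^\beta}\leq L.
\]
The constants $L,\alpha,\nu>0$ and $\beta\in(0,1]$ are fixed, and $r_\beta:=2\beta/(2\beta+d)$. The loss is $\|\wh f-f_*\|^2_{L^2(\Q)}$.

\medskip
\noindent\textbf{Transfer function and regularity.} The following notions are those of \cite{zam}. When $\P$ and $\Q$ have Lebesgue densities $p$ and $q$, the transfer function and the integrability indices are
\[
\mT(\P,\Q,\gamma):=\int p^{-\gamma}\,d\Q,\qquad
\begin{aligned}
\gamma^*&:=\sup\{\gamma\geq0:\mT(\P,\Q,\gamma)<\infty\},\\
s^*&:=\sup\{s\geq0:\mT(\Q,\Q,s)<\infty\}.
\end{aligned}
\]
The class $\mP(D,\theta)$ consists of the distributions $\P$ with a density $p\leq D$ that satisfy the \textit{local mass} assumption
\begin{equation}\label{eq.mass}
\theta^{-1}p(x)h^d\leq\P\{\B(x,h)\}\leq\theta p(x)h^d\qquad\text{for }x\in\operatorname{supp}(\P),\ h\in(0,1].
\end{equation}
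This forces $\theta\geq1$. We take densities to vanish off the support, so the left inequality holds for every $x$.

\medskip
\noindent\textbf{Spread function.} Let $\wh\mu:=\sum_{i=1}^{n+m}\delta_{X_i}$ count the pooled covariates, and let $\mu:=n\P+m\Q$ be its mean.

\begin{definition}
The spread function at level $\ell\geq1$ and its integral are
\[
t(x):=\min\Big(\big\{h\in(0,1]:h^{2\beta}\mu\{\B(x,h)\}\geq\ell\big\}\cup\{1\}\Big),\qquad \Psi_\ell:=\int t^{2\beta}\,d\Q.
\]
The empirical spread function $\wh t$ is defined in the same way, with $\wh\mu$ in place of $\mu$.
\end{definition}

The map $h\mapsto h^{2\beta}\mu\{\B(x,h)\}$ is non-decreasing, right-continuous and tends to zero at zero. Hence the minimum exists and is positive, and for $h\in(0,1)$,
\begin{equation}\label{eq.spread}
t(x)\leq h\iff h^{2\beta}\mu\{\B(x,h)\}\geq\ell.
\end{equation}
The same holds for $\wh t$ and $\wh\mu$. In particular, both functions are measurable.

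\medskip
\noindent\textbf{Estimator.} We use the local average
\begin{equation}\label{eq.estimator}
\wh f_\ell(x):=\begin{cases}
\text{the mean of the $Y_i$ with }X_i\in\B(x,\wh t(x))&\text{if }\wh\mu\{\B(x,1)\}\geq\ell,\\
0&\text{otherwise.}
\end{cases}
\end{equation}
Apart from the data, it depends only on $\beta$ and $\ell$.

\section{Main Results}\label{sec.main}

\subsection{Upper and lower bounds}

As in \cite{zam}, the \textit{acceleration regime} is the case where $(\gamma-r_\beta)(s-r_\beta)<0$ and $m$ lies between $n$ and $n^{\gamma/s}$, endpoints included. In this regime, $a:=(r_\beta-s)/(\gamma-s)$ belongs to $(0,1)$ and satisfies $a\gamma+(1-a)s=r_\beta$. Put
\[
R_\P(\gamma):=\mT(\P,\Q,\gamma)\Big(\frac\ell n\Big)^{\gamma},\qquad R_\Q(s):=\mT(\Q,\Q,s)\Big(\frac\ell m\Big)^{s},
\]
and define the rate
\[
\mR_\ell:=\begin{cases}
R_\P(\gamma)^a\,R_\Q(s)^{1-a}&\text{in the acceleration regime,}\\
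R_\P(\gamma\wedge r_\beta)\wedge R_\Q(s\wedge r_\beta)&\text{otherwise.}
\end{cases}
\]
Throughout, $K:=4\big(L+\alpha+\nu^2/(2\alpha)\big)^2$.

\begin{theorem}[Upper bound]\label{th.upper}
Let $\P,\Q\in\mP(D,\theta)$, $n\wedge m\geq2$ and $\ell=\log(nm)$. For all $\tau\geq1$, $\gamma\in[0,\gamma^*)$ and $s\in[0,s^*)$,
\[
\sup_{f_*\in\mH(L,\beta)}\PP\Big\{\|\wh f_\ell-f_*\|_{L^2(\Q)}^2\geq16K\theta\tau^3\,\mR_\ell\Big\}\leq3(nm)^{-\tau}.
\]
Moreover, the estimator at level one satisfies $\E\|\wh f_1-f_*\|_{L^2(\Q)}^2\leq18K\theta\,\mR_1$ for all $f_*\in\mH(L,\beta)$.
\end{theorem}

The first statement contains \cite[Theorem 4]{zam}. The rate is identical, including the logarithms and the transfer functions. The failure probability is smaller than the original $3(n^{1-\tau}+m^{1-\tau})$, and the sample size threshold is $N=2$. The case $m=0$, which is \cite[Corollary 5]{zam}, has the same proof.

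\begin{corollary}[Pure transfer]\label{cor.pure}
Let $\P,\Q\in\mP(D,\theta)$, $m=0$, $n\geq3$ and $\ell=\log n$. For all $\tau\geq1$ and $\gamma\in[0,\gamma^*)$,
\[
\sup_{f_*\in\mH(L,\beta)}\PP\Big\{\|\wh f_\ell-f_*\|_{L^2(\Q)}^2\geq16K\theta\tau^3\,R_\P(\gamma\wedge r_\beta)\Big\}\leq3n^{-\tau}.
\]
\end{corollary}

For the lower bound, let $\underline\mP$ be the class of pairs $(\P,\Q)\in\mP(D,\theta)^2$ with $\gamma^*\geq\gamma$ and $s^*\geq s$, and let
\[
\underline\mR:=\begin{cases}
n^{-a\gamma}m^{-(1-a)s}&\text{in the acceleration regime,}\\
n^{-(\gamma\wedge r_\beta)}\wedge m^{-(s\wedge r_\beta)}&\text{otherwise.}
\end{cases}
\]

\begin{theorem}[Lower bound]\label{th.lower}
Let the noise be $\mathcal N(0,\sigma^2)$ with $\sigma>0$, let $D>0$, and let $(\gamma,s)\in(0,\infty)\times(0,1)$. There is $C_0>0$ such that the following holds for all $n\vee m\geq1$.
\begin{enumerate}
\item[$(i)$] Whenever $\underline\mP$ is non-empty,
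\[
\inf_{\wh f}\ \sup_{f_*\in\mH(L,\beta),\ (\P,\Q)\in\underline\mP}\E\|\wh f-f_*\|^2_{L^2(\Q)}\geq C_0\,\underline\mR.
\]
\item[$(ii)$] If $\theta>v_d\vee v_d^{-1}$ and $\gamma\leq s/(1-s)$, the same bound holds with $\underline\mP$ replaced by a single one of its pairs. This pair does not depend on $n,m$ and has $(\gamma^*,s^*)=(\gamma,s)$.
\end{enumerate}
\end{theorem}

Part $(i)$ is \cite[Theorem 6]{zam}, where non-emptiness of the class is implicit. Part $(ii)$ is the more informative statement, as Section \ref{sec.transfer} explains.

\subsection{Origin of the rates}

Both theorems come from the next result, which assumes nothing about the design.

\begin{proposition}\label{prop.main}
Let $\P$ and $\Q$ be arbitrary Borel probability measures on $\RR^d$.
\begin{enumerate}
\item[$(i)$] For all $\ell,\tau\geq1$ and $f_*\in\mH(L,\beta)$,
\[
\PP\Big\{\|\wh f_\ell-f_*\|^2_{L^2(\Q)}\geq16K\tau^3\Psi_\ell\Big\}\leq3e^{-\tau\ell},\qquad
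\E\|\wh f_\ell-f_*\|^2_{L^2(\Q)}\leq18K\Psi_\ell.
\]
\item[$(ii)$] If the noise is $\mathcal N(0,\sigma^2)$, there is $c=c(d,L,\sigma)>0$ such that
\[
\inf_{\wh f}\sup_{f_*\in\mH(L,\beta)}\E\|\wh f-f_*\|^2_{L^2(\Q)}\geq c\,\Psi_1.
\]
\end{enumerate}
\end{proposition}

Under Gaussian noise, the minimax risk of every pair is therefore of order $\Psi_1$, and what remains is to estimate a deterministic integral. Under \eqref{eq.mass}, $t^{2\beta+d}$ is at most each of $1$, $\theta\ell/(np)$ and $\theta\ell/(mq)$. Since $t^{2\beta}=(t^{2\beta+d})^{r_\beta}$, we may share the exponent $r_\beta$ among these three bounds as we like. Using only one of the two densities gives the source-only or the target-only rate. Using both gives the accelerated rate.

\subsection{Related work and an example}\label{sec.related}

\noindent\textbf{Related work.} The rule defining $\wh t$ appears in Ga\"iffas \cite[(3.13)]{gaiffas05}, who refers to Guerre \cite{guerre} for it. Ga\"iffas studies it at a fixed point, in dimension one and with Gaussian noise, by conditioning on the design and comparing the random bandwidth with a deterministic one. Our pointwise bound follows the same plan. A related local choice of the number of neighbours is analysed in \cite{kpotufe}. The name \textit{spread function} comes from \cite{sh-zam}, where this function and its empirical version are used for weighted uniform losses; see also \cite{gaiffas09}.

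The closest precedent for Proposition \ref{prop.main}$(i)$ is due to Zhou and Yang \cite{zhou-yang}. They define the spread function of the pooled design on $[0,1]$, use it as a bandwidth when the densities are known, and bound the expected loss by its integral. Theorem \ref{th.upper} requires in addition a bandwidth computed from the data alone, and a bound in probability under sub-exponential noise.

The pointwise rate $(np+mq)^{-r_\beta}$ is given as a heuristic in \cite[Section 3.3]{zam}. The interpolation by H\"older's inequality and the use of Pareto tails in the lower bound are also taken from that paper. Proposition \ref{prop.main}$(ii)$ is Assouad's method \cite[Chapter 2]{tsybakov}, applied to bumps placed on a standard Whitney-type covering. Our contribution is to reduce the theorems of \cite{zam} to the two distribution-free bounds of Proposition \ref{prop.main} and to prove these directly.

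\medskip
\noindent\textbf{Example.} The pair in Theorem \ref{th.lower}$(ii)$ is a radial version of the Pareto pair of \cite{zam}.

\begin{example}[Radial Pareto pairs]\label{ex.pareto}
Let $s\in(0,1)$, $0<\gamma\leq s/(1-s)$, $D>0$ and $\theta>v_d\vee v_d^{-1}$. With $\eta:=ds/(1-s)$ and $w(x):=1+\|x\|/\rho$, take
\[
p\propto w^{-\eta/\gamma},\qquad q\propto w^{-\eta/s}.
\]
If $\gamma=s/(1-s)$, include the additional factor $(1+\log w)^{-2}$ in $p$. For $\rho$ large enough, $\P,\Q\in\mP(D,\theta)$ and $(\gamma^*,s^*)=(\gamma,s)$. Moreover, uniformly in $\delta\in(0,1]$, the set $A_\delta:=\{w^{-\eta}\leq\delta\}$ satisfies
\begin{equation}\label{eq.tail}
\Q(A_\delta)\gtrsim\delta,\qquad p\lesssim\delta^{1/\gamma}\ \text{ and }\ q\lesssim\delta^{1/s}\ \text{ on }A_\delta.
\end{equation}
\end{example}

\section{Indices, estimator, and assumptions}\label{sec.discussion}

\subsection{Integrability indices}\label{sec.transfer}

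The class $\underline\mP$ restricts where the transfer function is finite, but not how large it is. It is therefore closed under spreading out the covariates, and our proof of Theorem \ref{th.lower}$(i)$ shows that its minimax risk is in fact bounded below by a constant. It is part $(ii)$, for a fixed pair, that shows the exponents in Theorem \ref{th.upper} to be sharp.

The condition $\gamma\leq s/(1-s)$ in part $(ii)$ is necessary for a pair with indices $(\gamma,s)$ to exist. Indeed, for $0\leq g<\gamma^*$, H\"older's inequality gives
\[
\mT\Big(\Q,\Q,\frac g{1+g}\Big)=\int(qp^{-g})^{\frac1{1+g}}\,p^{\frac g{1+g}}\,dx\leq\mT(\P,\Q,g)^{\frac1{1+g}},
\]
so that $s^*\geq\gamma^*/(1+\gamma^*)$. The Pareto pairs of \cite{zam} cover the case of strict inequality. Example \ref{ex.pareto}, with $s$ replaced by $s\vee\frac{\gamma}{1+\gamma}$, also shows that $\underline\mP$ is non-empty whenever $\theta>v_d\vee v_d^{-1}$.

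\subsection{Pooled local average}

The estimator \eqref{eq.estimator} is a local nearest-neighbour regressor on the pooled sample. It differs from the plug-in estimator built in \cite{zam}, which we do not analyse; \cite[Theorem 4]{zam} asserts the existence of an estimator. Like the original one, ours requires no knowledge of $\P$, $\Q$ or their indices. It also does not use $L,\alpha,\nu,D,\theta$ or $\tau$. Our proof does not bound the error at all points simultaneously, and the loss $L^2(\Q)$ does not call for such a bound.

\subsection{Local mass assumptions}

The proof of Theorem \ref{th.upper} uses only the left inequality of \eqref{eq.mass}, with $\theta\geq1$. The right inequality and the bound $D$ are needed in \cite{zam} to control the density estimators. Here they play a role only in Theorem \ref{th.lower}.

\begin{thebibliography}{99}

\bibitem{gaiffas05} S.~Ga\"iffas. Convergence rates for pointwise curve estimation with a degenerate design. \textit{Math. Methods Statist.} 14(1), 2005. arXiv:math/0410354.

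\bibitem{gaiffas09} S.~Ga\"iffas. Uniform estimation of a signal based on inhomogeneous data. \textit{Statist. Sinica} 19, 2009. arXiv:math/0610113.

\bibitem{guerre} E.~Guerre. Design adaptive nearest neighbor regression estimation. \textit{J. Multivariate Anal.} 75:219--244, 2000.

\bibitem{kpotufe} S.~Kpotufe. $k$-NN regression adapts to local intrinsic dimension. \textit{Advances in Neural Information Processing Systems} 24, 2011. arXiv:1110.4300.

\bibitem{kpotufe-martinet} S.~Kpotufe and G.~Martinet. Marginal singularity and the benefits of labels in covariate-shift. \textit{Ann. Statist.} 49(6):3299--3323, 2021.

\bibitem{pathak} R.~Pathak, C.~Ma and M.~Wainwright. A new similarity measure for covariate shift with applications to nonparametric regression. \textit{Proc. 39th ICML}, PMLR 162:17517--17530, 2022.

\bibitem{sh-zam} J.~Schmidt-Hieber and P.~Zamolodtchikov. Local convergence rates of the nonparametric least squares estimator with applications to transfer learning. \textit{Bernoulli} 30(3):1845--1877, 2024.

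\bibitem{shimodaira} H.~Shimodaira. Improving predictive inference under covariate shift by weighting the log-likelihood function. \textit{J. Statist. Plann. Inference} 90(2):227--244, 2000.

\bibitem{tsybakov} A.~B.~Tsybakov. \textit{Introduction to Nonparametric Estimation}. Springer, 2009.

\bibitem{zam} P.~Zamolodtchikov. A minimax theory of nonparametric regression under covariate shift. arXiv:2603.05897, 2026.

\bibitem{zam-hang} P.~Zamolodtchikov and H.~Hang. Transfer learning under covariate shift: local $k$-nearest neighbours regression with heavy-tailed design. arXiv:2401.11554, 2024.

\bibitem{zhou-yang} L.~Zhou and Y.~Yang. On a synergistic learning phenomenon in nonparametric domain adaptation. arXiv:2511.17009, 2025.

\end{thebibliography}

\appendix

\section{Proofs of the upper bounds}\label{app.upper}

\subsection{Proof of Proposition \ref{prop.main}$(i)$}

Fix $x\in\RR^d$ and $u\geq1$, and write $t=t(x)$ and $\wh t=\wh t(x)$.

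\medskip
\noindent\textbf{The radius.} Define $h$ by $h^{2\beta}=4u\,t^{2\beta}$. We claim that
\begin{equation}\label{eq.radius}
\PP\{\wh t>h\}\leq e^{-u\ell}.
\end{equation}
This is trivial if $h\geq1$. Otherwise $t<h<1$, and \eqref{eq.spread} shows that $N:=\wh\mu\{\B(x,h)\}$ has mean
\[
M\geq\mu\{\B(x,t)\}\geq\ell t^{-2\beta}=4u\ell h^{-2\beta}.
\]
If $\wh t>h$, then $N<\ell h^{-2\beta}\leq M/4$. As $N$ is a sum of independent Bernoulli variables, $\E e^{-N}\leq e^{-(1-1/e)M}\leq e^{-M/2}$. Markov's inequality gives $\PP\{N<M/4\}\leq e^{-M/4}\leq e^{-u\ell}$.

\medskip
\noindent\textbf{The labels.} Let $b:=\alpha+\nu^2/(2\alpha)$. We claim that
\begin{equation}\label{eq.labels}
\PP\big\{|\wh f_\ell(x)-f_*(x)|>(L+b)\,u\,\wh t^{\,\beta}\big\}\leq2e^{-u\ell}.
\end{equation}
Condition on the covariates. If $\wh\mu\{\B(x,1)\}<\ell$, then $\wh t=1$ and the error is $|f_*(x)|\leq L$. Otherwise $\wh f_\ell(x)$ is the mean of $k$ labels, where $k\,\wh t^{\,2\beta}\geq\ell$, and its bias is at most $L\,\wh t^{\,\beta}$. Let $S$ be the sum of the $k$ noise variables involved. Chernoff's bound with $\lambda=\wh t^{\,\beta}/\alpha\leq1/\alpha$ gives
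\[
\PP\big\{|S|>kbu\,\wh t^{\,\beta}\,\big|\,X_1,\dots,X_{n+m}\big\}
\leq2\exp\Big(-k\,\wh t^{\,2\beta}\Big(\frac{bu}\alpha-\frac{\nu^2}{2\alpha^2}\Big)\Big)\leq2e^{-u\ell}.
\]

\medskip
\noindent\textbf{Integration.} Let $Z(x):=(\wh f_\ell(x)-f_*(x))^2/(Kt(x)^{2\beta})$. Since $K=4(L+b)^2$, the bounds \eqref{eq.radius} and \eqref{eq.labels} give $\PP\{Z(x)>u^3\}\leq3e^{-u\ell}$ for all $u\geq1$. Substituting $u=\tau+y\leq\tau(1+y)$, we get
\[
\E(Z(x)-\tau^3)_+\leq\int_\tau^\infty9u^2e^{-u\ell}\,du\leq9\tau^2e^{-\tau\ell}\int_0^\infty(1+y)^2e^{-y}\,dy=45\tau^2e^{-\tau\ell}.
\]
The loss satisfies
\[
\|\wh f_\ell-f_*\|_{L^2(\Q)}^2\leq K\Psi_\ell\,(\tau^3+W),\qquad W:=\frac1{\Psi_\ell}\int(Z-\tau^3)_+\,t^{2\beta}\,d\Q,
\]
and $\E W\leq45\tau^2e^{-\tau\ell}$ by Fubini's theorem. Markov's inequality gives $\PP\{W\geq15\tau^3\}\leq3e^{-\tau\ell}$, which is the first claim. The second follows by taking $\tau=1$, since $1+45/e<18$. \qed

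\subsection{Proof of Theorem \ref{th.upper} and Corollary \ref{cor.pure}}

For $0<h<t(x)$, \eqref{eq.mass} and \eqref{eq.spread} give
\[
h^{2\beta+d}\big(np(x)+mq(x)\big)\leq\theta h^{2\beta}\mu\{\B(x,h)\}<\theta\ell.
\]
Letting $h\uparrow t(x)$ yields $t^{2\beta+d}\leq1\wedge\frac{\theta\ell}{np}\wedge\frac{\theta\ell}{mq}$. Let $\gamma',s'\geq0$ and $a'\in[0,1]$ satisfy $a'\gamma'+(1-a')s'\leq r_\beta$. Using $t^{2\beta}=(t^{2\beta+d})^{r_\beta}$ and $\theta\geq1$, and then H\"older's inequality, we obtain
\[
\Psi_\ell\leq\theta\int\Big(\frac\ell{np}\Big)^{a'\gamma'}\Big(\frac\ell{mq}\Big)^{(1-a')s'}d\Q\leq\theta\,R_\P(\gamma')^{a'}R_\Q(s')^{1-a'}.
\]
In the acceleration regime, take $(a',\gamma',s')=(a,\gamma,s)$. Otherwise, take the better of $(1,\gamma\wedge r_\beta,0)$ and $(0,0,s\wedge r_\beta)$. In both cases $\Psi_\ell\leq\theta\mR_\ell$. The theorem now follows from Proposition \ref{prop.main}$(i)$ with $\ell=\log(nm)$ and with $\ell=1$. For the corollary, take $(1,\gamma\wedge r_\beta,0)$ and $\ell=\log n$. \qed

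\section{Proofs of the lower bounds}\label{app.lower}

In this appendix, $t$ is the spread function at level $\ell=1$.

\subsection{Proof of Proposition \ref{prop.main}$(ii)$}

\noindent\textbf{The bumps.} The function $t$ is $1$-Lipschitz, by \eqref{eq.spread} and the inclusion $\B(x,h)\subseteq\B(y,h+\|x-y\|)$. Choose a maximal family of disjoint balls of the form $\B(z_j,t_j/10)$, where $t_j:=t(z_j)$. It is countable. Set
\[
\phi_j(x):=\big(t_j/2-\|x-z_j\|\big)_+^\beta.
\]
Each $\phi_j$ has supremum norm and $\beta$-H\"older constant at most one. We need three further facts.
\begin{enumerate}
\item[(a)] \textit{Every $x$ has an index $j$ with $\phi_j(x)\geq t(x)^\beta/5$.} By maximality, some $j$ satisfies $10\|x-z_j\|\leq t_j+t(x)\leq2t_j+\|x-z_j\|$. Hence $\|x-z_j\|\leq t_j/4$ and $t(x)\leq5t_j/4$, so $\phi_j(x)\geq(t_j/4)^\beta\geq(t(x)/5)^\beta$.
\item[(b)] \textit{At most $16^d$ bumps are non-zero at any $x$.} If $\|x-z_j\|<t_j/2$, then $2t(x)/3\leq t_j\leq2t(x)$. The corresponding balls $\B(z_j,t(x)/15)$ are thus disjoint and lie in $\B(x,16t(x)/15)$, and we compare volumes.
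\item[(c)] \textit{$\int\phi_j^2\,d\mu\leq1$.} The integral is at most $(t_j/2)^{2\beta}\mu\{\B(z_j,t_j/2)\}$, which is less than one by \eqref{eq.spread}.
\end{enumerate}
Let $\kappa:=\frac{L}{3\cdot16^d}\wedge\frac\sigma2$. By (b), $f_\omega:=\kappa\sum_j\omega_j\phi_j$ belongs to $\mH(L,\beta)$ for all signs $\omega_j\in\{-1,1\}$.

\medskip
\noindent\textbf{Two hypotheses.} Fix $x$, take $j$ from (a), and let $\omega'$ be $\omega$ with its $j$-th sign reversed. By (c), the Kullback-Leibler divergence between the laws of the data under $f_\omega$ and $f_{\omega'}$ is
\[
\mathrm{KL}=\frac1{2\sigma^2}\int(2\kappa\phi_j)^2\,d\mu\leq\frac12.
\]
Pinsker's inequality $\mathrm{TV}\leq\sqrt{\mathrm{KL}/2}$ shows that the minimum of the two laws has mass $1-\mathrm{TV}\geq1/2$. For any estimator $\wh f$, the two squared errors at $x$ add up to at least $\frac12(f_\omega(x)-f_{\omega'}(x))^2=2\kappa^2\phi_j(x)^2$. Integrating against the minimum of the two laws gives
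\[
\E_\omega\big(\wh f(x)-f_\omega(x)\big)^2+\E_{\omega'}\big(\wh f(x)-f_{\omega'}(x)\big)^2\geq\kappa^2\phi_j(x)^2\geq\frac{\kappa^2}{25}\,t(x)^{2\beta}.
\]
Now average over independent uniform signs. The two terms on the left have the same average, so the Bayes risk at $x$ is at least $\kappa^2t(x)^{2\beta}/50$. The prior does not depend on $x$, so integrating against $\Q$ proves the claim with $c=\kappa^2/50$. \qed

\subsection{Proof of Theorem \ref{th.lower}}

\noindent\textbf{Part $(i)$.} Take any pair in $\underline\mP$ and replace its densities by $\rho^{-d}p(\cdot/\rho)$ and $\rho^{-d}q(\cdot/\rho)$, with $\rho\geq1$. Assumption \eqref{eq.mass} at radius $h$ follows from the original one at radius $h/\rho$. The transfer functions at any exponent $g$ are multiplied by $\rho^{dg}$, so the indices are unchanged. The new pair thus belongs to $\underline\mP$. If $\rho^d\geq(n+m)Dv_d$, every unit ball has $\mu$-mass at most one, so $t\equiv1$ and $\Psi_1=1\geq\underline\mR$. Proposition \ref{prop.main}$(ii)$ gives the claim.

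\medskip
\noindent\textbf{Part $(ii)$.} Take the pair of Example \ref{ex.pareto}, whose two distributions have full support. By \eqref{eq.mass} and \eqref{eq.spread}, at each point either $t=1$ or $\theta(np+mq)t^{2\beta+d}\geq1$. Integrating $t^{2\beta}$ over $A_\delta$ and using \eqref{eq.tail}, we get, uniformly in $\delta\in(0,1]$,
\[
\Psi_1\gtrsim F(\delta):=\delta\,\big(1\vee n\delta^{1/\gamma}\vee m\delta^{1/s}\big)^{-r_\beta}.
\]
By Proposition \ref{prop.main}$(ii)$, it suffices to find $\delta$ with $F(\delta)\geq\underline\mR$. With $\delta_0:=n^{-\gamma}\wedge m^{-s}$, we have
\[
F(1)=n^{-r_\beta}\wedge m^{-r_\beta},\qquad F(\delta_0)=n^{-\gamma}\wedge m^{-s}.
\]
These settle the cases $\gamma\wedge s\geq r_\beta$ and $\gamma\vee s\leq r_\beta$. Both $F$ and $\underline\mR$ are unchanged by exchanging $(n,\gamma)$ and $(m,s)$, so we may now assume $s<r_\beta<\gamma$. If $m<n$, then $\underline\mR\leq n^{-r_\beta}=F(1)$. If $m>n^{\gamma/s}$, then $\underline\mR\leq m^{-s}=F(\delta_0)$. In between, $\delta:=(n/m)^{\gamma s/(\gamma-s)}\leq1$ satisfies
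\[
n\delta^{1/\gamma}=m\delta^{1/s}=z,\qquad z:=(n^\gamma/m^s)^{1/(\gamma-s)}\geq1.
\]
Hence $\delta=\delta^a\delta^{1-a}=(z/n)^{a\gamma}(z/m)^{(1-a)s}=z^{r_\beta}\underline\mR$, that is, $F(\delta)=\underline\mR$. \qed

\section{Proof for the example}\label{app.example}

We have $\eta/s=\eta+d$ and $\eta/\gamma\geq d$, with equality exactly when the logarithmic factor is present. Both densities can therefore be normalised, and their maxima are proportional to $\rho^{-d}$. As $\rho\to\infty$, the ratio $p(y)/p(x)$ tends to one uniformly over $\|x-y\|\leq1$. Hence $\P\{\B(x,h)\}/(p(x)h^d)$ tends to $v_d$, uniformly in $x$ and $h\leq1$, and the same holds for $\Q$. Since $\theta^{-1}<v_d<\theta$, we can fix $\rho$ so large that $\P,\Q\in\mP(D,\theta)$.

Up to a constant and a possible power of $1+\log w$, the function $qp^{-g}$ equals $w^{-d-\eta(1-g/\gamma)}$. It is integrable for $g<\gamma$ and not for $g>\gamma$, so $\gamma^*=\gamma$. Likewise, $q^{1-g}\propto w^{-d-\eta(1-g/s)}$ gives $s^*=s$.

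The bounds on $p$ and $q$ in \eqref{eq.tail} follow from the definition of $A_\delta$. Finally, with $y_0:=\delta^{-1/\eta}\geq1$, polar coordinates give
\[
\Q(A_\delta)\asymp\int_{y_0}^\infty y^{-\eta-d}(y-1)^{d-1}\,dy\geq2^{1-d}\int_{2y_0}^\infty y^{-\eta-1}\,dy\asymp\delta.
\]
This proves \eqref{eq.tail}. \qed

\end{document}
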